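\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congc}{\textsf{CONGESTED CLIQUE}\xspace}
\newcommand{\local}{\textsf{LOCAL}\xspace}
\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\most}{\textnormal{\textsc{ColorMost}}\xspace}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}

\title{\textbf{Deterministic Constant-Round Coloring\\
in the Congested Clique, Without Recursion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Czumaj, Davies and Parter (PODC'20)
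that $(\Delta+1)$-list coloring has a \emph{deterministic} constant-round
algorithm in the \congc.

Our algorithm repeats a single step, in which nodes shorten their palettes by
hashing and most of them are then colored greedily. A node that fails takes
part in the next step like any other. Nothing has to be known about the
remaining instance beyond the fact that palettes are larger than degrees, so
the analysis follows one number: how many nodes are uncolored. The proof is
self-contained, and its only probabilistic tools are the inequalities of
Markov and Chebyshev. It also applies to the Massively Parallel Computation
(\MPC) model with linear local space and optimal total space.
\end{abstract}

\section{Introduction}

This paper revisits deterministic vertex coloring in the \congc model of
Lotker et al.\ \cite{LPPP05} and in the \MPC model of Karloff et al.\
\cite{KSV10}.

The input is a graph with $n\ge2$ nodes, $m$ edges and maximum degree
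$\Delta$. In \emph{$(\Delta+1)$-list coloring}, every node comes with a
\emph{palette} of $\Delta+1$ colors and must pick one of them, so that
adjacent nodes pick different colors. The case in which all palettes are
$\{1,\dots,\Delta+1\}$ is \emph{$(\Delta+1)$-coloring}. In the more general
\emph{$(\deg+1)$-list coloring} problem, a palette only has to be larger than
the degree of its own node.

Our contribution is a simpler proof of the main theorem of Czumaj, Davies and
Parter \cite{CDP20}.

\begin{theorem}\label{thm:cc}
There is a \textbf{deterministic} \congc algorithm that solves
\textbf{$(\Delta+1)$-list coloring} in $O(1)$ rounds.
\end{theorem}

The same algorithm gives both of their results for linear-space \MPC.

\begin{theorem}\label{thm:mpc}
In \MPC with $O(n)$ space per machine, $O(1)$ \textbf{deterministic} rounds
suffice for $(\Delta+1)$-list coloring with total space $O(n(\Delta+1))$, and
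for $(\Delta+1)$-coloring with total space $O(m+n)$.
\end{theorem}

\subsection{Models of computation}

A \emph{word} consists of $O(\log n)$ bits, and as usual a color fits in a
word. In the \congc the nodes, numbered $0,\dots,n-1$, are the processors.
Each starts out knowing its neighbors and its palette, and must end up knowing
its color. In one round, each node may send a separate word to each other
node, adjacent or not. In particular, all nodes can simultaneously
\emph{broadcast} a word. Local computation is free, although ours takes only
polynomial time.

In linear-space \MPC the input is spread arbitrarily over machines that can
store $O(n)$ words each, and can send and receive $O(n)$ words per round. The
total space is the combined memory of the machines.

\subsection{Related work}

\subsubsection{Randomized coloring algorithms.}
Parter \cite{Parter18} split the nodes at random into parts that are colored
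in parallel and a left-over part that is colored afterwards, and obtained
$O(\log\log\Delta\cdot\log^*\Delta)$ rounds. Parter and Su \cite{PS18} lowered
this to $O(\log^*\Delta)$. Chang et al.\ \cite{CFGUZ19} reached $O(1)$ rounds
by splitting the colors together with the nodes, and by simulating a \local
algorithm when $\Delta$ is small. Palette sparsification \cite{ACK19} instead
samples short palettes and solves the resulting instance in one place, and its
asymmetric version \cite{AY26} allows this to be done greedily. The bounds on
the size of these instances exceed what one node can receive by a
polylogarithmic factor.

\subsubsection{Deterministic coloring algorithms.}
Censor-Hillel et al.\ \cite{CPS17} showed how to run the method of conditional
expectations in the \congc, and Parter \cite{Parter18} used it to color in
$O(\log\Delta)$ rounds. Czumaj et al.\ \cite{CDP20} then proved
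Theorem~\ref{thm:cc} by derandomizing a recursive partition of nodes and
colors; theirs is the simplest earlier proof known to us. Coy et al.\
\cite{CCDM23} extended the theorem to $(\deg+1)$-list coloring with a more
involved algorithm, which combines a tree of buckets, two procedures that
generate slack, and a recursion. Recently, Chechik et al.\ \cite{CCZ26}
adapted the partition of \cite{CDP20} to $O(\Delta)$-coloring of graph
streams.

\subsection{Our approach}

In \cite{CDP20}, all nodes of an instance divide their palettes into the same
number of pieces. Palette sizes and degrees must therefore stay in step
throughout the recursion, which is ensured by a three-part invariant. Nodes
that deviate are expelled, and must be rare enough to fit on one machine. This
is shown with a high-moment tail bound \cite{BR94}. Three further inductions
then bound the recursion parameter, the degrees and the numbers of nodes.

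We let each node divide its palette into \emph{its own} number of pieces, so
that it keeps about $r^3$ colors, for a parameter $r$. A $1/r$ fraction of the
nodes stays idle. A node then expects to keep about $r^2$ more colors than it
has competing neighbors, while the standard deviations are only $O(r^{3/2})$.
By Chebyshev's inequality, greedy coloring succeeds for all but an $O(1/r)$
fraction of the nodes. This holds for \emph{every} instance in which palettes
are larger than degrees, so the nodes that fail need no special treatment.

The size of $r$ is limited by the need to collect the shortened palettes. At
the start all palettes are large, so the instance falls apart into many bins
that can be collected separately, and we can afford $r=\Delta^{\Omega(1)}$.
After that, only $n/\Delta^{\Omega(1)}$ nodes remain, and we can afford
$r=\Delta^{\Omega(1)}$ even if there is just one bin. A constant number of
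steps thus leaves $O(n/\Delta)$ nodes, which one node can color.

The ingredients have all appeared before. Hashing nodes and colors while
holding some nodes back comes from \cite{Parter18,CFGUZ19,CDP20}. Nested
buckets whose depth depends on the node, with the deeper nodes treated first,
come from \cite{CCDM23}. Greedy coloring from short palettes is as in
\cite{AY26}, and an outer loop that gains speed as the uncolored set shrinks
is used in \cite{CCZ26}. Our observation is that together they give a single
step that can be repeated as it stands.

\section{Preliminaries}

We need three standard tools, and include their proofs.

\subsection{Communication in \congc}

The following easy special case of Lenzen's routing theorem \cite{Lenzen13} is
enough for us.

\begin{lemma}\label{lem:gather}
Suppose that each node holds a list of words addressed to a single node, and
that the lists addressed to any one node have total length $O(n)$. Then all
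lists can be delivered in $O(1)$ rounds.
\end{lemma}

\begin{proof}
Each node broadcasts the addressee and the length of its list. For each
addressee, concatenate its lists in the order of the senders; everyone knows
which positions each list occupies. The word in position $j$ travels via node
$j\bmod n$. A list occupies $O(n)$ consecutive positions, so its sender passes
$O(1)$ words to each intermediate node. Likewise, each intermediate node
passes $O(1)$ words to each addressee.
\end{proof}

\subsection{Bounded-independence hash functions}\label{sec:hash}

Fix $L=O(\log n)$ so that $2^L\ge n^2$ and all nodes and colors can be written
as distinct $L$-bit strings, with one bit telling nodes from colors. We read
such strings both as elements of the field $\mathbb{F}_{2^L}$ and as integers
in $\{0,\dots,2^L-1\}$. A \emph{seed} is a triple
$(a,b,c)\in\mathbb{F}_{2^L}^3$, and it defines the hash function
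$h(z)=az^2+bz+c$. The polynomial is evaluated in the field, while comparisons
and congruences involving $h(z)$ refer to the integer.

By interpolation, a uniformly random seed gives independent uniform values at
any three distinct points. So if we condition on the value at one point, the
other values remain uniform and pairwise independent. A sum $Z$ of pairwise
independent indicator variables has variance at most $\Exp{Z}$, and
Chebyshev's inequality gives, for $\lambda>0$,
\begin{equation}\label{eq:cheb}
\Prob{|Z-\Exp{Z}|\ge\lambda}\le \Exp{Z}/\lambda^2 .
\end{equation}

\subsection{Method of conditional expectations}

Seeds are selected as in \cite{CPS17}.

\begin{lemma}\label{lem:seed}
Suppose that each seed makes some of the nodes \emph{bad}, and that each node
can tell without communication which seeds make it bad. Then in $O(1)$ rounds
the nodes can agree on a seed for which the number of bad nodes is at most its
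average over all seeds.
\end{lemma}

\begin{proof}
The nodes extend a common prefix of the $3L$-bit seed by
$\lfloor\log_2 n\rfloor$ bits at a time (possibly fewer in the last step).
There are at most $n$ possible extensions, which we number from $0$. Each node
tells node $i$ how many of the seeds beginning with the $i$th extended prefix
make it bad. Node $i$ broadcasts the sum of these counts, which has
$O(\log n)$ bits, and everyone adopts the first extension with the smallest
sum. The extensions divide the remaining seeds into classes of equal size, so
the average number of bad nodes over the remaining seeds does not increase.
After $O(1)$ steps a single seed remains.
\end{proof}

\section{Coloring in \congc and Linear-Space \MPC}

The algorithm extends a proper partial coloring, which is initially empty. Let
$U$ be the set of uncolored nodes. For $v\in U$, let $N(v)$ be its set of
neighbors in $U$, and let $\Psi(v)$ be its input palette without the colors of
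its colored neighbors. Write $d(v)=|N(v)|$ and $p(v)=|\Psi(v)|$. Each colored
neighbor removes at most one color, so at all times
\begin{equation}\label{eq:palette}
d(v)<p(v)\le\Delta+1\le n .
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{Color}}\label{alg:color}
\begin{algorithmic}[1]
\State Call \most $16$ times, stopping if $U$ becomes empty.
\State Each $v\in U$ sends $N(v)$ and $d(v)+1$ colors of $\Psi(v)$ to node $0$.
\State Node $0$ colors $U$ greedily and tells each node of $U$ its color.
\end{algorithmic}
\end{algorithm}

A call to \most uses the following parameters, where $P=\min_{v\in U}p(v)$ and
the powers of two are $1,2,4,\dots$:
\begin{itemize}
\item $r$ is the largest power of two with $r^7|U|\le nP$;
\item $k(v)$, for $v\in U$, is the smallest power of two with
$p(v)/k(v)\le 2r^3$;
\item $K=\min_{v\in U}k(v)$.
\end{itemize}
Note that $k(v)\le p(v)\le n$, and that $r^3\le n$ because $r^7\le n^2$.

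Given a hash function $h$, a node $v\in U$ is \emph{idle} if $h(v)<2^L/r$, and
\emph{active} otherwise. Its \emph{candidate colors} and its \emph{rivals} are
\begin{align*}
C(v)&=\{\gamma\in\Psi(v) : h(\gamma)\equiv h(v) \pmod{k(v)}\},\\
R(v)&=\{u\in N(v) : u\text{ is active and } h(u)\equiv h(v) \pmod{k(v)}\}.
\end{align*}
The \emph{bin} of $v$ is $h(v)\bmod K$, and the \emph{leader} of bin $j$ is
node $j$.

\begin{algorithm}[H]
\caption{\most}\label{alg:most}
\begin{algorithmic}[1]
\State Each $v\in U$ broadcasts $p(v)$, so that everyone knows $U$ and all the
parameters.
\State Choose $h$ by Lemma~\ref{lem:seed}, with bad nodes as in
Definition~\ref{def:good}.
\State Each good node $v$ submits $R(v)$ and $|R(v)|+1$ colors of $C(v)$ to
the leader of its bin.
\State Each leader goes through its good nodes $v$ in order of non-increasing
$k(v)$, and gives $v$ a color submitted by $v$ that it has not given to any
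node of $R(v)$.
\State Each good node learns its color from its leader and broadcasts it.
\end{algorithmic}
\end{algorithm}

\begin{definition}[\textbf{Good and bad nodes}]\label{def:good}
A node $v\in U$ is \emph{good} if
\begin{enumerate}
\item[(i)] $v$ is active,
\item[(ii)] $|R(v)|<\min\{|C(v)|,\,2r^3\}$, and
\item[(iii)] at most $n/r^3$ other nodes of $U$ are in the bin of $v$.
\end{enumerate}
The remaining nodes of $U$ are \emph{bad}.
\end{definition}

\paragraph{Overview of the analysis.}
Section~\ref{sec:proper} shows that good nodes are colored properly, whatever
$h$ is. Section~\ref{sec:random} shows that a random $h$ makes few nodes bad.
Section~\ref{sec:call} deduces the guarantee for one call, and
Section~\ref{sec:final} iterates it.

\subsection{Good nodes are colored properly}\label{sec:proper}

\begin{lemma}\label{lem:proper}
\most extends the proper partial coloring to all good nodes.
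\end{lemma}

\begin{proof}
By (ii), a good node $v$ has $|R(v)|+1$ candidate colors to submit, and at
most $|R(v)|$ of them are ruled out. So $v$ receives a color. That color lies
in $\Psi(v)$, and hence causes no conflict with nodes colored in earlier
calls.

Suppose that two adjacent good nodes $u$ and $v$ receive the same color
$\gamma$. Then $h(u)\equiv h(\gamma)\pmod{k(u)}$ and
$h(v)\equiv h(\gamma)\pmod{k(v)}$. Since $K$ divides both moduli, $u$ and $v$
have the same leader. Say it treats $u$ first. Then $k(v)$ divides $k(u)$, so
$h(u)\equiv h(\gamma)\equiv h(v)\pmod{k(v)}$. As $u$ is active, $u\in R(v)$,
and the leader would not have given $\gamma$ to $v$.
\end{proof}

\subsection{Bad nodes under a \emph{random} hash function}\label{sec:random}

\begin{lemma}\label{lem:bad}
For a uniformly random seed, each $v\in U$ is bad with probability at most
$11/r$.
\end{lemma}

\begin{proof}
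Condition (i) fails with probability $1/r$. For the other two we condition on
an arbitrary value of $h(v)$, which leaves all other values uniform and
pairwise independent.

Consider (ii). If $k(v)=1$, it always holds, because
$|R(v)|\le d(v)<p(v)=|C(v)|\le 2r^3$. Otherwise, by the minimality of $k(v)$,
the number $\mu=p(v)/k(v)$ satisfies $r^3<\mu\le 2r^3$. Since
$rk(v)\le n^2\le 2^L$, the modulus $k(v)$ divides $2^L/r$. The hash values
that make a node active are therefore spread evenly over the residues modulo
$k(v)$, and
\[
\Exp{|C(v)|}=\mu,
\qquad
\Exp{|R(v)|}=\Bigl(1-\frac1r\Bigr)\frac{d(v)}{k(v)}\le\mu-\frac{\mu}{r}.
\]
By \eqref{eq:cheb}, each of these two sizes deviates from its mean by
$\mu/(2r)$ or more with probability at most $4r^2/\mu<4/r$. If neither does,
then
\[
|R(v)|<\mu-\frac{\mu}{2r}<\min\{|C(v)|,\,2r^3\}.
\]
Thus (ii) fails with probability at most $8/r$.

For (iii), the definition of $k(\cdot)$ gives $K\ge P/(2r^3)$. So the expected
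number of other nodes in the bin of $v$ is at most
$|U|/K\le 2r^3|U|/P\le 2n/r^4$. By Markov's inequality, (iii) fails with
probability at most $2/r$. The three bounds add up to $11/r$.
\end{proof}

\subsection{A single call to \most}\label{sec:call}

\begin{lemma}\label{lem:call}
A call to \most takes $O(1)$ rounds. If it starts with $xn$ uncolored nodes,
then it ends with at most $22\,x^{8/7}P^{-1/7}\,n$.
\end{lemma}

\begin{proof}
After Step~1, a node $v\in U$ knows $N(v)$, $\Psi(v)$, $U$ and the parameters,
so it can test (i)--(iii) for any seed by itself. By Lemmas~\ref{lem:seed}
and~\ref{lem:bad}, Step~2 takes $O(1)$ rounds and leaves at most $11xn/r$ bad
nodes. By Lemma~\ref{lem:proper}, only these stay uncolored. The maximality of
$r$ gives $2r>(P/x)^{1/7}$, and the stated bound follows.

In Step~3, a good node submits fewer than $4r^3$ words by (ii), and a bin that
contains a good node has at most $n/r^3+1$ nodes by (iii). Hence a leader
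receives at most $4n+4r^3\le 8n$ words, and Lemma~\ref{lem:gather} applies.
Step~4 is local, and Steps~1 and~5 take three rounds together.
\end{proof}

\subsection{Completing the analysis for \congc: Proof of
Theorem~\ref{thm:cc}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Let $x_in$ be the number of uncolored nodes after $i$ calls. The first call
has $x=1$ and $P=\Delta+1$, and every later call has $P\ge1$ by
\eqref{eq:palette}. Lemma~\ref{lem:call} gives
\[
x_1\le 22\,(\Delta+1)^{-1/7}
\qquad\text{and}\qquad
x_{i+1}\le 22\,x_i^{8/7}.
\]
Since $(8/7)^{15}>7$ and $x_1\le1$, we obtain
$x_{16}=O(x_1^7)=O(1/(\Delta+1))$, with an absolute implied constant. Each of
the $O(n/(\Delta+1))$ remaining nodes sends at most $2\Delta+1$ words to node
$0$, which takes $O(1)$ rounds by Lemma~\ref{lem:gather}. Each of them sends
more colors than it has uncolored neighbors, so the greedy coloring succeeds.
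\end{proof}

\subsection{Note on linear-space \MPC (Theorem~\ref{thm:mpc})}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
Let $S=n(\Delta+1)$ for list coloring and $S=m+n$ for $(\Delta+1)$-coloring.
We have $M=\Theta(S/n)=O(n)$ machines, and use two operations.

\emph{Summing.} If each machine holds a vector of $n$ integers of $O(\log n)$
bits, then all machines can learn the sum of the vectors in two rounds.
Machine $i\bmod M$ collects coordinate $i$, adds it up and sends the result to
everyone, so each machine handles $O(n+M)=O(n)$ words. In particular, we can
publish one word per node.

\emph{Packing.} Suppose that at most $n$ items have published sizes, each
$O(n)$ and in total $O(S)$. Assigning them one by one to the least loaded
machine gives loads $O(S/M+n)=O(n)$. All machines can compute the same such
assignment, and then send their pieces of each item to the right place.

We first compute the degrees by summing, and pack the nodes, each with its
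incident edges and, for list coloring, its input palette. Every machine also
stores the current partial coloring. It can then reconstruct $N(v)$ and
$\Psi(v)$ for its nodes one at a time, so the palettes $\{1,\dots,\Delta+1\}$
are never stored all at once. Broadcasts and new colors are published by
summing. Each step in the proof of Lemma~\ref{lem:seed} is also one summing
operation, in which a machine contributes the total counts of its own nodes,
found by running through the seeds one at a time. Finally, the lists submitted
to the leaders have at most $8n$ words per bin and at most
$\sum_{v\in U}(2d(v)+1)=O(S)$ words overall. We publish their lengths, pack
the bins, and let each machine act as the leader of the bins it receives. The
last instance in Algorithm~\ref{alg:color} has size $O(n)$ and goes to one
machine.
\end{proof}

\section{Conclusions}

Deterministic constant-round $(\Delta+1)$-list coloring follows from repeating
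one step of hashing and greedy coloring. We have made no attempt to optimize
the constants, and the one hidden in the bound on $x_{16}$ is large.

The lower bound of $\Delta+1$ on the palette sizes was used only in the first
call. With more calls, the same proof therefore gives $O(1)$ rounds for
$(\deg+1)$-list coloring whenever all palettes have at least
$\Delta^{\varepsilon}$ colors, for any fixed $\varepsilon>0$. It does not give
the theorem of Coy et al.\ \cite{CCDM23} for arbitrary palette sizes, nor the
low-space \MPC result of \cite{CDP20}. It would be interesting to know whether
the former has an equally short proof.

\end{document}
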